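\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gdim}{G-dim}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\syz}{\Omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
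  {\endinnercustomtheorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\title[Finite projective dimension of Hom and a splitting argument]{Finite projective dimension of Hom, vanishing of Ext, and a splitting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ and $N$ be finitely generated modules over a commutative Noetherian local ring $R$, and let $C$ be a semidualizing module. We give a short proof of a theorem of Dey-Ghosh, which detects freeness from the vanishing of $\Ext_R^i(M,N)$ for $0<i<\depth(R)$ and the finiteness of the projective dimension of $\Hom_R(C,\Hom_R(M,N))$. Its three conclusions all follow from one consequence of the Auslander-Buchsbaum formula: an injection of free modules splits if its cokernel has depth at least $\depth(R)$. We also show that a freeness hypothesis, which is implicit in the original proof, is necessary and sufficient for two of these conclusions. The known applications to the Auslander-Reiten conjecture, $n$-semidualizing modules and the divisor class group are recovered.
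\end{abstract}

\maketitle

\section{Introduction}

\begin{setup}
All rings in this note are commutative and Noetherian, and all modules are finitely generated. When a ring $R$ is local, its maximal ideal is written $\fm$.
\end{setup}

Our purpose is to give an elementary proof of the main freeness criterion in \cite{DG}. Much of the interest in criteria of this kind comes from the commutative form of a conjecture of Auslander and Reiten.

\begin{conjecture}\cite{AR75}\label{ARC}
An $R$-module $M$ is projective provided that $\Ext_R^i(M,M)$ and $\Ext_R^i(M,R)$ vanish for every $i\ge1$.
\end{conjecture}

One approach is to add a hypothesis on a Hom module. Vasconcelos \cite[Thm.~3.1]{Va68} showed that over a Gorenstein local ring of dimension one, $M$ is free if $\Hom_R(M,M)$ is free. Over a local ring of depth $t$, Dao-Eghbali-Lyle \cite[Cor.~3.7]{DEL21} proved that $N$ is free if $\Hom_R(M,N)$ is nonzero and free, $\Ext_R^{1\le i\le t-1}(M,N)=0$, $\depth(M)\ge t$, and $N$ is a syzygy of a module of depth at least $t$. Dey-Ghosh \cite[Thm.~5.18]{DG} dropped the condition on $\depth(M)$, allowed finite projective dimension relative to a semidualizing module, and determined the structure of $M$. For later related work, see \cite{DHM} and \cite{Ki25}. We prove the theorem of Dey-Ghosh in the following form, in which $t(M)$ is the torsion submodule of $M$ and $\syz_R(Y)$ is the minimal first syzygy of $Y$.

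\begin{customtheorem}{\ref{thm:main}}
Let $C$ be a semidualizing module over a local ring $R$ of depth $t$. Consider $R$-modules $M$ and $N\cong F\oplus\syz_R(Y)$, where $\depth(F)\ge t$ and $\depth(Y)\ge t$. Assume that $\Hom_R(M,N)\neq0$,
\[
\Ext_R^{1\le i\le t-1}(M,N)=0\quad\text{and}\quad \pd_R\big(\Hom_R(C,\Hom_R(M,N))\big)<\infty .
\]
Then $N\cong F$. Furthermore, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $F$ is free.
\item $R$ is a direct summand of $F$.
\item $C\cong R$, and $M\cong t(M)\oplus G$ with $G$ free and nonzero.
\end{enumerate}
\end{customtheorem}

The statement printed in \cite[Thm.~5.18]{DG} asserts (3) with no condition on $F$ other than $\depth(F)\ge t$. In that generality (3) is false, see Example~\ref{ex:F}. The proof given there uses the freeness of $F$ when it identifies $\Hom_R(M,N)$ with a sum of copies of $\Hom_R(M,R)$, and $F$ is free in all the applications in \cite{DG}. Theorem~\ref{thm:main} gives $N\cong F$ in the printed generality, and gives (3) in every case in which it is true.

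The proof in \cite{DG} develops several notions of residual faithfulness. It also uses Bass classes, completion and the Krull-Schmidt theorem, and a separate structure result for modules whose Auslander transpose has projective dimension at most one. The proof of the special case in \cite{DEL21} reduces to depth zero along a regular sequence, finds a free summand of $N$ by a socle argument, and then inducts on the number of generators. We need none of these steps. Instead, we map a free module $R^n$ onto $L:=C\otimes_RM$, and observe that $\Hom_R(L,N)\to N^n$ embeds a free module with a cokernel of depth at least $t$. On the summand $\syz_R(Y)$ of $N$, this produces a split injection into a free module $E^n$ with image inside $\fm E^n$, which forces $\syz_R(Y)=0$. On a summand $R$ of $N$, it shows that $L$ maps onto its bidual, which is free, and (3) follows.

The preparatory facts are not new, although we include their short proofs. The use of embeddings with cokernels of depth at least $t$ is due to Dao-Eghbali-Lyle: \ref{para:deep}.(1) and Lemma~\ref{lem:Hom} are contained in the proofs of \cite[Lem.~2.5 and 3.1]{DEL21}, and the depth zero case of \ref{para:deep}.(3) appears in the proof of \cite[Lem.~3.9]{DEL21}. Lemma~\ref{lem:C} is a special case of results of Takahashi-White \cite[1.9 and Thm.~2.8]{TW10}, which are used in \cite{DG} as well. What we add is the passage to $C\otimes_RM$, and the deduction of all the conclusions directly from the splitting.

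Section~\ref{sec:prel} lists the textbook facts that we use. Section~\ref{sec:ext} contains the two lemmas. Theorem~\ref{thm:main} and its consequence for Conjecture~\ref{ARC} are proved in Section~\ref{sec:main}. Section~\ref{sec:app}, which is not needed for the main theorem, recovers the results of \cite{DG} on $n$-semidualizing modules and the divisor class group.

\section{Preliminaries}\label{sec:prel}

In this section, $R$ is a local ring of depth $t$. We write $X^*:=\Hom_R(X,R)$, and $X^n$ for the direct sum of $n$ copies of $X$. By convention, the zero module is free, has depth $\infty$, and has projective dimension $-1$.

\begin{para}\label{para:depth}
For an exact sequence $0\to A\to B\to D\to0$, the depth lemma \cite[1.2.9]{BH} gives
\begin{align*}
\depth(A)&\ge\min\{\depth(B),\depth(D)+1\},\\
\depth(B)&\ge\min\{\depth(A),\depth(D)\},\\
\depth(D)&\ge\min\{\depth(A)-1,\depth(B)\}.
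\end{align*}
By the Auslander-Buchsbaum formula \cite[1.3.3]{BH}, a module of finite projective dimension and of depth at least $t$ is free.
\end{para}

\begin{para}\label{para:Ass}
One has $\Ass(\Hom_R(X,W))=\Supp(X)\cap\Ass(W)$, see \cite[1.2.27]{BH}. Hence, if $X$ is faithful and $W\neq0$, then $\Hom_R(X,W)\neq0$. Also, if $X^*=0$, then $\ann_R(X)$ lies in no associated prime of $R$, so it contains a non-zero-divisor, and $X$ is torsion.
\end{para}

\begin{para}\label{para:semi}
A module $C$ is \emph{$n$-semidualizing} if $\Hom_R(C,C)\cong R$ and $\Ext_R^{1\le i\le n}(C,C)=0$. It is \emph{semidualizing} if this holds for all $n$. (The same definitions apply over non-local rings.) Such a module is faithful and indecomposable, because $\Hom_R(C,C)\cong R$ has these two properties.
\end{para}

\begin{para}\label{para:syz}
The module $\syz_R(Y)$ is the kernel of a minimal free cover $E\to Y$, so that $\syz_R(Y)\subseteq\fm E$. If $N$ is $(t+1)$-torsion-free, in particular if $\gdim_R(N)=0$, then $N$ is a $(t+1)$-st syzygy \cite[Thm.~2.17]{AB69}. In that case, by the depth lemma, $N\cong F\oplus\syz_R(Y)$ with $F$ free and $\depth(Y)\ge t$. So Theorem~\ref{thm:main} applies to such $N$, with condition (1) satisfied.
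\end{para}

\section{Vanishing of Ext and deep embeddings}\label{sec:ext}

We continue to assume that $R$ is local of depth $t$. The following name is modelled on the deep modules of \cite{DEL21}.

\begin{definition}
A \emph{deep embedding} is an injective homomorphism $f$ such that $\depth(\coker f)\ge t$.
\end{definition}

\begin{para}\label{para:deep}
Three properties follow at once from \ref{para:depth}.
\begin{enumerate}[\rm(1)]
\item Composites, finite direct sums and direct summands of deep embeddings are deep embeddings. For composites, note that $\coker(gf)$ is an extension of $\coker g$ by $\coker f$.
\item If $A\to B$ is a deep embedding and $\depth(B)\ge t$, then $\depth(A)\ge t$.
\item A deep embedding between free modules splits. Indeed, its cokernel has projective dimension at most $1$ and depth at least $t$, hence is free.
\end{enumerate}
\end{para}

Vanishing of Ext is our source of deep embeddings.

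\begin{lemma}\label{lem:Hom}
Suppose that $\depth(W)\ge t$ and $\Ext_R^{1\le i\le t-1}(X,W)=0$. Then, for every surjection $R^{b}\to X$, the induced map $\Hom_R(X,W)\to W^{b}$ is a deep embedding.
\end{lemma}

\begin{proof}
The map is injective; let $Z$ be its cokernel. There is nothing more to prove if $t=0$. Otherwise, extend the surjection to a free resolution of $X$ with terms $R^{b_i}$, and apply $\Hom_R(-,W)$. The vanishing of Ext gives an exact sequence
\[
0\to Z\to W^{b_1}\to W^{b_2}\to\cdots\to W^{b_t}.
\]
Applying the depth lemma $t$ times, from right to left, one gets $\depth(Z)\ge t$.
\end{proof}

The next lemma allows us to apply Lemma~\ref{lem:Hom} a second time.

\begin{lemma}\label{lem:C}
If $C$ is semidualizing and $\pd_R(\Hom_R(C,X))<\infty$, then $\Ext_R^{\ge1}(C,X)=0$.
\end{lemma}

\begin{proof}
We induct on $p:=\pd_R(\Hom_R(C,X))$. If $p=-1$, then $X=0$ by \ref{para:Ass}. Let $p\ge0$. Minimal generators $f_1,\dots,f_r$ of $\Hom_R(C,X)$ define a map $f:C^r\to X$, with kernel $K$ and image $I$, say. Then $\Hom_R(C,f)$ is a minimal free cover of $\Hom_R(C,X)$, so its kernel $\Hom_R(C,K)$ has projective dimension $p-1$. By induction, $\Ext_R^{\ge1}(C,K)=0$, and the sequence $0\to K\to C^r\to I\to0$ yields $\Ext_R^{\ge1}(C,I)=0$. As $\Hom_R(C,I)\to\Hom_R(C,X)$ is onto, $\Hom_R(C,X/I)$ embeds in $\Ext_R^1(C,I)=0$. Thus $X=I$ by \ref{para:Ass}, and we are done.
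\end{proof}

\section{Finite projective dimension of Hom and freeness}\label{sec:main}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $C$ be a semidualizing module over a local ring $R$ of depth $t$. Consider $R$-modules $M$ and $N\cong F\oplus\syz_R(Y)$, where $\depth(F)\ge t$ and $\depth(Y)\ge t$. Assume that $\Hom_R(M,N)\neq0$,
\[
\Ext_R^{1\le i\le t-1}(M,N)=0\quad\text{and}\quad \pd_R\big(\Hom_R(C,\Hom_R(M,N))\big)<\infty .
\]
Then $N\cong F$. Furthermore, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $F$ is free.
\item $R$ is a direct summand of $F$.
\item $C\cong R$, and $M\cong t(M)\oplus G$ with $G$ free and nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E\to Y$ be a minimal free cover. Then $\syz_R(Y)\to E$ is a deep embedding, so $\depth(N)\ge t$. Put $H:=\Hom_R(M,N)$ and $L:=C\otimes_RM$. Tensoring surjections $R^c\to C$ and $R^b\to M$, we get a surjection $\pi:R^n\to L$, where $n=bc$. Under adjunction, $\Hom_R(\pi,N)$ is the composite
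\[
\Hom_R(L,N)\cong\Hom_R(C,H)\longrightarrow H^c\longrightarrow (N^b)^c=N^n .
\]
The second arrow is a deep embedding by Lemma~\ref{lem:Hom}. In particular, $\depth(H)\ge t$, and so the first arrow is a deep embedding by Lemmas~\ref{lem:C} and \ref{lem:Hom}. Thus $\Hom_R(L,N)$ has depth at least $t$. Having finite projective dimension, it is free. It is nonzero by \ref{para:Ass}, and hence $L$ is faithful. Passing to summands, for every direct summand $W$ of $N$,
\begin{equation}\label{eq:key}
\Hom_R(L,W)\text{ is free, and }\Hom_R(\pi,W)\text{ is a deep embedding.}
\end{equation}

Take $W=\syz_R(Y)$. The composite $\Hom_R(L,W)\to W^n\to E^n$ is a deep embedding between free modules, so it splits by \ref{para:deep}.(3). Its image is therefore a direct summand of $E^n$ contained in $\fm E^n$, and is zero by Nakayama's lemma. As $L$ is faithful, $W=0$ by \ref{para:Ass}. Thus $N\cong F$.

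(1) $\Rightarrow$ (2): This holds because $F\cong N\neq0$.

(2) $\Rightarrow$ (3): Take $W=R$ in \eqref{eq:key}. Then $L^*$ is free and nonzero, and $\pi^*$ is a split injection by \ref{para:deep}.(3). So $\pi^{**}$ is surjective. But $\pi^{**}$ is the composite of $\pi$ with the natural map $\delta:L\to L^{**}$. Hence $\delta$ maps $L$ onto the nonzero free module $G:=L^{**}$, and $L\cong\Ker(\delta)\oplus G$.

In particular, there are surjections $C^b\to L\to R$. Since $R$ is local, some component $C\to R$ is onto, and since $C$ is indecomposable, $C\cong R$. So $M\cong L\cong\Ker(\delta)\oplus G$. Every linear form on the summand $\Ker(\delta)$ extends to $L$, and every linear form on $L$ vanishes on $\Ker(\delta)$. Thus $\Ker(\delta)^*=0$, and $\Ker(\delta)$ is torsion by \ref{para:Ass}. As $G$ is torsion-free, $\Ker(\delta)\cong t(M)$.

(3) $\Rightarrow$ (1): Here $R$ is a direct summand of $L\cong M$, so $F\cong N$ is a direct summand of the free module $\Hom_R(L,N)$.
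\end{proof}

Each of the two assertions in (3) can fail if $F$ is not free.

\begin{example}\label{ex:F}
Let $R=k[x,y]/(x,y)^2$ for a field $k$, so that $t=0$. The canonical module $\omega=\Hom_k(R,k)$ is semidualizing, torsion-free and not free. Take $Y=R$ and $N=F=\omega$. For both $(C,M)=(\omega,R)$ and $(C,M)=(R,\omega)$, one has $\Hom_R(C,\Hom_R(M,N))\cong R$, and the hypotheses of Theorem~\ref{thm:main} hold. In the first case $C\not\cong R$. In the second case $M/t(M)$ is not free.
\end{example}

As a first application, we recover \cite[Cor.~6.9]{DG}. Recall from \cite[1.2.7 and 1.4.8]{Ch00} that a nonzero module $M$ of finite G-dimension over a local ring satisfies
\begin{equation}\label{eq:AB}
\gdim_R(M)=\depth(R)-\depth(M)=\sup\{i:\Ext_R^i(M,R)\neq0\}.
\end{equation}

\begin{corollary}\label{cor:ARC}
Conjecture~\ref{ARC} is true for an $R$-module $M$ under either of the following conditions:
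\begin{enumerate}[\rm(1)]
\item $\Hom_R(M,R)$ has finite projective dimension.
\item $\Hom_R(M,M)$ has finite projective dimension, and $\gdim_R(M)<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $R$ is local and $M\neq0$.

(1) We have $M\cong K\oplus G$ with $K^*=0$ and $G$ free. This is trivial if $M^*=0$, and otherwise follows from Theorem~\ref{thm:main} with $C=N=R$. Then $\Ext_R^i(K,R)=0$ for all $i\ge0$. Since a nonzero module has finite grade \cite[1.2.10]{BH}, $K=0$.

(2) By \eqref{eq:AB}, $\gdim_R(M)=0$. In view of \ref{para:syz}, Theorem~\ref{thm:main} with $C=R$ and $N=M$ shows that $M$ is free.
\end{proof}

\section{Applications to $n$-semidualizing modules and the divisor class group}\label{sec:app}

Here we recover \cite[Thms.~7.7 and 7.12]{DG}, which address the questions of Se recorded in \cite[Ques.~1.4 and 1.5]{DG}. The deductions essentially follow \cite[Sec.~7]{DG}. The next lemma is known, cf.~\cite[Prop.~3.4]{DG} and \cite[Rem.~18]{DHM}.

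\begin{lemma}\label{lem:depthM}
Let $M$ be a nonzero module over a local ring $R$, and let $n\ge0$. If $\Ext_R^{1\le i\le n-1}(M,M)=0$ and $\depth(\Hom_R(M,M))\ge n$, then $\depth(M)\ge n$.
\end{lemma}

\begin{proof}
Suppose that $s:=\depth(M)<n$. Choose an $M$-regular sequence $x_1,\dots,x_s$, and put $M_j:=M/(x_1,\dots,x_j)M$. By induction on $j$, one has $\Ext_R^{1\le i\le s-j}(M,M_j)=0$. So the sequences
\[
0\to\Hom_R(M,M_{j-1})\xrightarrow{\,x_j\,}\Hom_R(M,M_{j-1})\to\Hom_R(M,M_j)\to0
\]
are exact for $1\le j\le s$. Since $\Hom_R(M,M_s)$ has depth zero by \ref{para:Ass}, it follows that $\depth(\Hom_R(M,M))=s<n$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:semi}
Let $M$ be a nonzero module of finite G-dimension over a local ring $R$ of depth $t$, with $\Ext_R^{1\le i\le t-1}(M,M)=0$. If $\Hom_R(M,M)\cong C^r$ for a semidualizing module $C$, then $M$ is free and $C\cong R$. In particular, $(t-1)$-semidualizing modules of finite G-dimension are free.
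\end{corollary}

\begin{proof}
Lemma~\ref{lem:depthM} gives first $\depth(C)\ge t$, and then $\depth(M)\ge t$. So $\gdim_R(M)=0$ by \eqref{eq:AB}. Since $\Hom_R(C,C^r)$ is free, the result follows from \ref{para:syz} and Theorem~\ref{thm:main} with $N=M$.
\end{proof}

\begin{para}
Let $R$ be a normal domain. The divisor class group $\cl(R)$ consists of the isomorphism classes of reflexive modules $M$ of rank one. Each such $M$ satisfies $\Hom_R(M,M)\cong R$, and is free at the primes of height at most one. Localization induces group homomorphisms $\cl(R)\to\cl(R_\fp)$. As in \cite{DG}, we write $\fS_0^1(R)$ for the set of isomorphism classes of $1$-semidualizing modules.
\end{para}

\begin{corollary}\label{cor:Cl}
Let $R$ be a normal domain which satisfies $(S_3)$ and is locally Gorenstein in codimension two. Then
\[
\fS_0^1(R)=\Ker\Big(\cl(R)\to\prod_{\height\fp=2}\cl(R_\fp)\Big).
\]
Hence $\fS_0^1(R)$ is a subgroup of $\cl(R)$, and it equals $\cl(R)$ if $R$ satisfies $(R_2)$.
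\end{corollary}

\begin{proof}
Let $M$ be $1$-semidualizing. Then $M$ has rank one, and Lemma~\ref{lem:depthM} gives $\depth(M_\fp)\ge\min\{2,\depth(R_\fp)\}$ for every prime $\fp$. As $R$ is normal, $M$ is reflexive \cite[1.4.1]{BH}. If $\height\fp=2$, then $R_\fp$ is Gorenstein, so $M_\fp$ has finite G-dimension, and is free by Corollary~\ref{cor:semi}.

Conversely, let the class of $M$ lie in the kernel, and suppose that $\Ext_R^1(M,M)\neq0$. We argue as in \cite[Lem.~2.3]{Da10}. Localize at a minimal prime of the support of this module; such a prime has height at least three. Now $\depth(R)\ge3$, $\depth(M)\ge2$, and $\Ext_R^1(M,M)$ is nonzero of finite length. A minimal free cover $R^b\to M$ gives an exact sequence
\[
0\to R\to M^b\to\Hom_R(\syz_R(M),M)\to\Ext_R^1(M,M)\to0 .
\]
The image of the middle map has depth at least two, and $\Hom_R(\syz_R(M),M)$ has positive depth. By the depth lemma, $\Ext_R^1(M,M)$ has positive depth, a contradiction.

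The last assertion holds because a regular local ring has trivial divisor class group.
\end{proof}

\end{document}
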